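\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype,indentfirst}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\FPdim}{\mathrm{FPdim}}
\title{An elementary proof of the Dong--Palcoux criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove the criterion of Dong and Palcoux for integral modular categorification by linear algebra over the integers. In a column of the $S$-matrix, take the nonzero entries indexed by the simple objects of one given dimension. Their product and their sum can be read from the characteristic polynomial of an integer matrix. The product gives the inequality of the criterion, and the sum gives its divisibility condition. The proof needs no Galois theory and does not use that the entries are cyclotomic.
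\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Theorem~\ref{thm:criterion} is due to Dong and Palcoux \cite[Theorem~1.1]{DP}. They developed it from an argument of Etingof, Nikshych and Ostrik \cite[Lemmas~9.3 and~9.13]{ENO11}, and used it to settle the integral modular data of rank~$14$ and the odd-dimensional ones of rank~$25$. Their proof treats the entries of the $S$-matrix one at a time, as cyclotomic integers. We instead multiply, or add, the nonzero entries of a column that belong to one dimension. The results are ordinary integers, and the whole theorem follows from their divisibility.

Let $\mathcal C$ be an integral modular fusion category over $\mathbb C$, with the spherical structure for which the dimension of a simple object $Y$ is $d_Y=\FPdim(Y)$. Simple objects are taken up to isomorphism, and $S=(s_{X,Y})$ is the unnormalized $S$-matrix. Put $D=\FPdim(\mathcal C)$ and $g=\FPdim(\mathcal C_{pt})$. Thus $g$ counts the invertible objects, which are the simple objects of dimension one, and $\mathcal C$ is \emph{perfect} when $g=1$. A simple object lies in the adjoint subcategory $\mathcal C_{ad}$ when it is a constituent of a tensor product of objects $Z\otimes Z^*$ with $Z$ simple.

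\begin{theorem}[Dong--Palcoux]\label{thm:criterion}
For a simple object $X$ of $\mathcal C$, let $\Sigma$ be the set of non-invertible simple objects $Y$ with $s_{X,Y}\ne0$. Then
\begin{equation}\label{eq:support}
 g\,d_X^2+\sum_{Y\in\Sigma}\lcm(d_X,d_Y)^2\leq D.
\end{equation}
When $X$ is non-invertible and lies in $\mathcal C_{ad}$, the set $\Sigma$ is nonempty and
\begin{equation}\label{eq:gcd}
 \gcd_{Y\in\Sigma}\left(\frac{d_Y^2}{\gcd(d_X,d_Y)}\right)\ \Bigm|\ g.
\end{equation}
When $\mathcal C$ is perfect and $X\ne\mathbf1$, we have
\begin{equation}\label{eq:perfect}
 \gcd_{Y\in\Sigma}d_Y=1.
\end{equation}
\end{theorem}

The proof in \cite{DP} relies on the theorem of de Boer--Goeree and Coste--Gannon that the entries of $S$ lie in a cyclotomic field, whose standard proof invokes the Kronecker--Weber theorem \cite[Theorem~10.1]{ENO05}. It continues with a B\'ezout lemma for algebraic integers, total positivity, and an average over the Galois group. For \eqref{eq:gcd} it also quotes the description of $\mathcal C_{ad}$ as the centralizer of $\mathcal C_{pt}$ \cite[Corollary~8.22.8]{EGNO15}. None of these is quoted or needed below. From the theory of modular categories we take only the basic identities \eqref{eq:char} and \eqref{eq:orth}, which \cite{DP} uses as well. The only arithmetic beyond divisibility in $\mathbb Z$ is the rational root theorem.

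Several ingredients come from earlier work. We use the same two orthogonality relations as \cite{DP}. Applying the arithmetic--geometric mean inequality to such a norm identity goes back to Burnside's theorem on zeros of characters. Gelaki, Naidu and Nikshych carried that argument over to $S$-matrices \cite[Appendix]{GNN09}, and Burciu to character tables of fusion categories \cite{Bur}, in both cases through Galois conjugation. The eigenvalues of the element $\omega$ in \S\ref{sec:prelim} are the formal codegrees of Ostrik \cite{Os09}. Finally, for their computer tests, Dong and Palcoux group objects by dimension and derive the assertion about the sum in Lemma~\ref{lem:block} from the Galois action \cite[\S3]{DP}. Our contribution is to obtain the sum and the product together from one integer matrix, and to let the product replace the Galois average.

\section{Linear-algebraic preliminaries}\label{sec:prelim}

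The Grothendieck ring $R$ of $\mathcal C$ is commutative, and the simple objects form a $\mathbb Z$-basis of it. The matrix $S$ is symmetric with $s_{\mathbf1,Y}=d_Y$, and for each simple object $Y$ the formula
\begin{equation}\label{eq:char}
 \chi_Y(Z)=s_{Z,Y}/d_Y\qquad(Z\text{ simple})
\end{equation}
defines a ring homomorphism $\chi_Y\colon R\to\mathbb C$ \cite[\S8.13]{EGNO15}. Moreover, by \cite[Proposition~8.14.2 and Theorem~8.17.4]{EGNO15},
\begin{equation}\label{eq:orth}
 s_{X^*,Y}=\overline{s_{X,Y}},\qquad
 \sum_Y s_{X,Y}\,\overline{s_{Z,Y}}=D\,\delta_{X,Z}.
\end{equation}

Since $S$ is invertible, the $\chi_Y$ are the coordinates of an algebra isomorphism from $R\otimes\mathbb C$ to a product of copies of $\mathbb C$. So $R\otimes\mathbb C$ has a basis $(e_Y)$ with $a\,e_Y=\chi_Y(a)\,e_Y$ for all $a\in R$. In particular $\chi_Y(a)$ is an eigenvalue of the integer matrix of multiplication by $a$. By the rational root theorem, \emph{every rational value of $\chi_Y$ on $R$ is an integer}.

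\begin{lemma}\label{lem:block}
Fix a simple object $X$ and an integer $m$. Suppose that exactly $k\geq1$ simple objects $Y_1,\dots,Y_k$ have dimension $m$ and satisfy $s_{X,Y_i}\ne0$. Put
\[
 \ell=\lcm(d_X,m),\qquad T=\sum_{i=1}^k s_{X,Y_i},\qquad P=\prod_{i=1}^k s_{X,Y_i}.
\]
Then $T\in\ell\,\mathbb Z$ and $P\in\ell^k\,\mathbb Z$.
\end{lemma}
\begin{proof}
Let $\omega=\sum_Z ZZ^*\in R$, summed over the simple objects, and consider the ideal
\[
 L=\{a\in R:\ (m^2\omega-D)\,a=0\}.
\]
As $L$ is cut out by linear equations with integer coefficients, a $\mathbb Z$-basis of $L$ is a basis of their complex solution space. By \eqref{eq:orth} we have $\chi_Y(\omega)=D/d_Y^2$, so this space is spanned by the $e_Y$ with $d_Y=m$. Multiplication by $X$ on $L$ is therefore an integer matrix with characteristic polynomial
\[
 \prod_{d_Y=m}\bigl(t-s_{X,Y}/m\bigr).
\]
Up to sign, $T/m$ and $P/m^k$ are among its coefficients, so they are integers. It follows that
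\[
 T/d_X=\chi_X(Y_1+\dots+Y_k)\qquad\text{and}\qquad P/d_X^k=\chi_X(Y_1\cdots Y_k)
\]
are rational values of $\chi_X$, hence integers too. Thus $T$ is a common multiple of $m$ and $d_X$, and $P$ is a common multiple of $m^k$ and $d_X^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:proof}

\begin{proof}
Let $m$ run over the dimensions of the simple objects $Y$ with $s_{X,Y}\ne0$, and write $k_m,\ell_m,T_m,P_m$ for the numbers in Lemma~\ref{lem:block}. If $U$ is invertible and $Z$ is simple, applying $\chi_Z$ to $UU^*=\mathbf1$ gives
\begin{equation}\label{eq:inv}
 |s_{Z,U}|=d_Z.
\end{equation}
In particular $k_1=g$. Each $P_m$ is a nonzero multiple of $\ell_m^{k_m}$, so \eqref{eq:orth} and the arithmetic--geometric mean inequality give
\[
 D=\sum_Y|s_{X,Y}|^2\ \geq\ \sum_m k_m|P_m|^{2/k_m}\ \geq\ \sum_m k_m\ell_m^2.
\]
This is \eqref{eq:support}.

Next let $X\in\mathcal C_{ad}$ be non-invertible. Choose a product $\sum_V n_VV\in R$ of elements $ZZ^*$ in which $n_X>0$. For invertible $U$, the homomorphisms $\chi_U$ and $\FPdim$ agree on each $ZZ^*$ by \eqref{eq:inv}, so $\sum_V n_Vs_{V,U}=\sum_V n_Vd_V$. Since $n_V\geq0$ and $|s_{V,U}|=d_V$, comparing real parts forces $s_{X,U}=d_X$. Hence $T_1=g\,d_X$. Taking $Z=\mathbf1$ in \eqref{eq:orth} gives $\sum_m mT_m=0$, that is,
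\begin{equation}\label{eq:sum}
 -g=\sum_{m>1}\frac{mT_m}{d_X}.
\end{equation}
Thus $\Sigma$ is nonempty. By Lemma~\ref{lem:block}, the term indexed by $m$ is an integer multiple of $m\ell_m/d_X=m^2/\gcd(d_X,m)$, which proves \eqref{eq:gcd}.

If $\mathcal C$ is perfect and $X\ne\mathbf1$, then $T_1=s_{X,\mathbf1}=d_X$, so \eqref{eq:sum} holds with $g=1$. The term indexed by $m$ is a multiple of $m$, and \eqref{eq:perfect} follows.
\end{proof}

\noindent\textit{An example.}
Let $\mathcal C$ be the Drinfeld center of the representation category of the dihedral group of order $10$, and let $X$ be a two-dimensional irreducible representation. Against the twelve simple objects of dimension $2$, the column of $X$ contains $4$ twice, $\sqrt5-1$ five times and $-\sqrt5-1$ five times. The entry $\sqrt5-1$ is smaller than $\ell_2=2$, so \eqref{eq:support} cannot be read off entry by entry. The product, however, is $P_2=-2^{14}$, a multiple of $\ell_2^{12}$. The sum is $T_2=-2$. The remaining nonzero entries belong to the two invertible objects, and \eqref{eq:sum} reads $-2=2T_2/2$.

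\end{document}
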